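\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sE}{\mathscr{E}_{\epsilon}}
\newcommand{\sL}{\mathscr{L}_{\epsilon}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
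\newcommand{\bh}{\mathbf{h}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\capx}{\operatorname{cap}_{\mathbf{x}}}

\begin{document}

\title[Scaling limit of metastable diffusions]{A Short Proof of the Scaling Limit of Metastable Gradient Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of a theorem of Rezakhanlou and Seo: a gradient diffusion with small noise, observed on its metastable time scale while it is near the global minima of the potential, converges in the Skorokhod topology to an explicit Markov chain. The potential is only of class $C^2$, and the initial distribution in a valley is arbitrary. We read the joint Laplace transform of the time and the destination of one transition from a Dirichlet problem in a ball, and we obtain the jump rates by dominated convergence in a fixed neighborhood of each saddle point. The proof needs no tightness criterion, martingale problem or large deviation estimate.
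\end{abstract}

\maketitle

\section{Introduction}

A dynamical system with several stable equilibria becomes \emph{metastable} when a weak noise is added to it: it stays near one equilibrium for a long time and then moves abruptly to another. This section recalls what is known about these moves for gradient systems, and explains in what respects the present proof is simpler than the earlier ones.

\subsection{Gradient model: historical review}

Given a potential $U:\R^d\to\R$ and a standard Brownian motion $(B_t)$, consider
\begin{equation}\label{sde}
dx_\eps(t)=-\nabla U(x_\eps(t))\,dt+\sqrt{2\eps}\,dB_t\;.
\end{equation}
The theory of Freidlin and Wentzell \cite{FW} gives the exponential order, as $\eps\to0$, of the transition times between the wells of $U$. The prefactor predicted by Eyring and Kramers was established by Bovier, Eckhoff, Gayrard and Klein \cite{BEGK}. Sugiura \cite{Su} described successive transitions by a Markov chain in the sense of finite-dimensional distributions. Convergence of the whole process, in the formulation of Beltr\'an and Landim \cite{BL}, is due to Rezakhanlou and Seo \cite{RS}.

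\subsection{Main result}

Suppose that several wells contain global minima of $U$. Speed up \eqref{sde}, stop the clock whenever the process is away from these minima, and record only the label of the current well. The main theorem of \cite{RS}, stated below as Theorem \ref{main}, asserts that the result converges to a Markov chain. Our contribution is a new proof of this theorem in its full generality.

\subsection{Methodology}

We keep the central idea of \cite{RS}: the solution of a suitable elliptic equation is almost constant in each well, and the constants are found by pairing the equation with test functions. We also use the observation of Landim, Marcondes and Seo \cite{LMS} that a resolvent equation is preferable to the Poisson equation of \cite{RS}, because its solution is bounded a priori. Lee and Seo \cite{LS} carried out the resolvent approach for diffusions, and theirs is the simplest earlier route that we know. Two substantial steps remain in that route, and we replace both.

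\begin{itemize}
\item \emph{The saddle points.} In \cite{RS} the pairing is computed by integrating by parts in boxes of size $\sqrt{\eps\log(1/\eps)}$. The solution must then be flat up to that distance from a saddle point, which is deduced from the bounds of \cite{BEGK} on equilibrium potentials. We work in a cylinder of fixed size and replace the current of the test function by a current that is constant along the axis. The error is controlled by the energy alone (Proposition \ref{flux}). Flatness is then needed only on compact subsets of the wells, where it takes a few lines (Lemma \ref{flat}).

\item \emph{From the equation to the process.} In \cite{RS,LMS} one shows that the time spent outside the valleys is negligible, proves tightness, and identifies the limit by a martingale problem. We instead choose a source term that vanishes in the starting well. One application of optional stopping then gives the law of the first transition (Proposition \ref{jump}), and the strong Markov property does the rest. The clock of the trace process is squeezed between two smooth clocks, so only classical solutions in a ball occur.
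\end{itemize}

The negligibility of the time spent outside the valleys, which occupies the appendix of \cite{RS}, comes out as a by-product (Remark \ref{negl}). Beyond standard calculus and probability, we quote only textbook facts: the separation theorem (T) in Section \ref{sec3}, and the elliptic results (E1) and (E2) in Section \ref{sec4}.

\subsection{Related works}

Several ingredients have precedents. The derivation of flatness from Poincar\'e's inequality and an interior estimate goes back to Evans and Tabrizian \cite{ET}; see also \cite{ST,RS}. The error-function profile at a saddle point and the integration along parallel segments come from the capacity bounds of \cite{BEGK}, and approximately optimal flows are used in \cite{LMaS}. Writing the test function as the error function of an auxiliary function $\ell$ is borrowed from the Gaussian quasimodes of Bony, Le Peutrec and Michel \cite{BLM}. Wang and Zhu \cite{WZ} recently combined a separating function, fixed saddle neighborhoods and local elliptic estimates to compute the mean transition time between two singular wells of an analytic potential. Proving convergence of a jump process through its holding times is classical.

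The papers \cite{LS,LLS} also treat non-reversible drifts, under stronger assumptions on $U$, and \cite{LLS} covers all time scales. We do not address these extensions.

\section{Model and Main result}\label{sec2}

This section recalls the setting of \cite{RS} and states the theorem. Throughout, $c$ and $C$ are positive constants independent of $\eps$, and $\eps$ is small.

\subsection{Potential function and its landscape}

Let $U\in C^2(\R^d)$ satisfy $U(x)/|x|\to\infty$ as $|x|\to\infty$. Put $h=\min U$, fix a height $H>h$, and let $\Omega=\{U<H\}$. We assume the following.
\begin{enumerate}
\item[(A1)] The set $\Omega$ has finitely many connected components $\cW_i$, $i\in S$, called \emph{wells}, and $\overline\Omega$ is connected.
\item[(A2)] The saddle points of height $H$ form a finite set $\cS$ of critical points, at each of which $\nabla^2U$ has one negative and $d-1$ positive eigenvalues. They are the passages between the wells: no connected subset of $\{U\le H\}\setminus\cS$ meets two different wells.
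\item[(A3)] The global minima of $U$ are finitely many and non-degenerate. The set $S_\star\subset S$ of labels of the wells containing one of them has at least two elements.
\end{enumerate}
By (A2), the set $\cS_{i,j}=\overline{\cW}_i\cap\overline{\cW}_j$ is contained in $\cS$ for $i\neq j$.

\begin{rem}
The last sentence of (A2) spells out the sense in which $\cS$ is the set of all saddle points of height $H$ in \cite{RS}. It is used in Section 3.1 there, where deleting boxes around $\cS$ from a slightly higher sublevel set separates the wells. It is automatic if $\cS_{i,j}\subset\cS$ for $i\ne j$ and $\partial\Omega$ carries no degenerate critical point. Indeed, the points of $\{U\le H\}\setminus\overline\Omega$ are local minima, so they cannot then accumulate on $\partial\Omega$, and each $\overline{\cW}_i\setminus\cS$ is open and closed in $\{U\le H\}\setminus\cS$.
\end{rem}

For $i\in S_\star$, let $\cM_i$ be the set of global minima in $\cW_i$. The \emph{valley} $\cV_i$ may be any open neighborhood of $\cM_i$ with $\overline{\cV}_i\subset\cW_i$; in \cite{RS} it is a union of small balls. We set $\cV_\star=\bigcup_{i\in S_\star}\cV_i$, and we fix an open ball $\cO$ containing $\{U\le H\}$.

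\subsection{Invariant measure}

The generator of \eqref{sde} is $\sL=\eps\Delta-\nabla U\cdot\nabla$, and the relevant time scale is $\theta_\eps=e^{(H-h)/\eps}$. Since $e^{-U/\eps}$ is integrable, the diffusion is non-explosive and positive recurrent. This standard fact serves only to make the random times below finite. We normalize the invariant measure and the Dirichlet form as
\begin{gather*}
m_\eps(dx)=(2\pi\eps)^{-d/2}e^{(h-U(x))/\eps}\,dx\;,\\
\sE(u,v)=\int_{\cO}\nabla u\cdot\nabla v\;w_\eps\,dx\;,\qquad\text{where}\quad w_\eps=\eps\,(2\pi\eps)^{-d/2}e^{(H-U)/\eps}\;.
\end{gather*}
If $u,v\in C^2(\overline\cO)$ and $v=0$ on $\partial\cO$, the divergence theorem gives
\begin{equation}\label{green}
\sE(u,v)=-\int_{\cO}v\,\theta_\eps\sL u\;dm_\eps\;.
\end{equation}
By Laplace's method, $m_\eps(\cO)\le C$. By the same method, if the functions $\varphi_\eps$ are uniformly bounded and converge uniformly to a constant $c_i$ in a neighborhood of each $\cM_i$, then
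\begin{equation}\label{laplace}
\lim_{\eps\to0}\int_{\cO}\varphi_\eps\,dm_\eps=\sum_{i\in S_\star}\nu_i\,c_i\;,\qquad\text{where}\quad
\nu_i=\sum_{x\in\cM_i}\frac1{\sqrt{\det\nabla^2U(x)}}\;.
\end{equation}

\subsection{Main result}

The limit is defined in two stages.

\subsubsection{Markov chain $\bx(t)$ on $S$}

Let $-\lambda_\sigma$ be the negative eigenvalue of $\nabla^2U(\sigma)$, $\sigma\in\cS$, and set
\[
\omega_\sigma=\frac{\lambda_\sigma}{2\pi\sqrt{-\det\nabla^2U(\sigma)}}\;,\qquad
\omega_{i,j}=\sum_{\sigma\in\cS_{i,j}}\omega_\sigma\quad(i\ne j)\;,\qquad\omega_{i,i}=0\;.
\]
The auxiliary chain $\bx(t)$ is the random walk on $S$ with conductances $\omega_{i,j}$. We need only its Dirichlet form
\[
D_\bx(\bff,\bg)=\frac12\sum_{i,j\in S}\omega_{i,j}\,[\bff(j)-\bff(i)]\,[\bg(j)-\bg(i)]\;.
\]
Let $\be_k$ be the indicator of $k\in S$. A function $\bq:S\to\R$ is \emph{harmonic} at $k$ if
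\[
D_\bx(\bq,\be_k)=\sum_{j\in S}\omega_{k,j}\,[\bq(k)-\bq(j)]
\]
vanishes. The walk is irreducible by (A1), so every function on $S_\star$ has a unique extension to $S$ that is harmonic on $S\setminus S_\star$. For $A\subset S_\star$, let $\bh_A$ be this extension of the indicator of $A$, and write $\capx(A)=D_\bx(\bh_A,\bh_A)$ for the capacity between $A$ and $S_\star\setminus A$.

\subsubsection{Markov chain $\by(t)$ on $S_\star$}

For $i,j\in S_\star$, put $\beta_{i,i}=0$ and
\[
\beta_{i,j}=\tfrac12\big[\capx(\{i\})+\capx(\{j\})-\capx(\{i,j\})\big]\qquad(i\ne j)\;.
\]
The chain $\by(t)$ jumps from $i$ to $j$ at rate $r_{i,j}=\beta_{i,j}/\nu_i$. We write $r_i=\sum_jr_{i,j}$ for its holding rates, $(L_\by\bff)(i)=\sum_jr_{i,j}[\bff(j)-\bff(i)]$ for its generator, and $\mathbf Q_i$ for its law when it starts at $i$. The next lemma is the linear algebra of \cite[Section 4.2]{RS}.

\begin{lem}\label{trace}
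We have $r_{i,j}\ge0$ and $r_i>0$. If $\bq:S\to\R$ is harmonic on $S\setminus S_\star$, then $D_\bx(\bq,\be_k)=-\nu_k\,(L_\by\bq)(k)$ for all $k\in S_\star$.
\end{lem}

\begin{proof}
Let $j\neq k$ be in $S_\star$. Then $\bh_{\{j,k\}}=\bh_{\{j\}}+\bh_{\{k\}}$, and $\bh_{\{k\}}-\be_k$ vanishes on $S_\star$. Hence
\[
\beta_{k,j}=-D_\bx(\bh_{\{j\}},\bh_{\{k\}})=-D_\bx(\bh_{\{j\}},\be_k)=\sum_{l\in S}\omega_{k,l}\,\bh_{\{j\}}(l)\ge0\;.
\]
The asserted identity follows because $\bq-\bq(k)=\sum_{j\in S_\star}[\bq(j)-\bq(k)]\,\bh_{\{j\}}$. For the non-constant function $\bq=\bh_{\{k\}}$ it gives $\nu_kr_k=D_\bx(\bq,\be_k)=D_\bx(\bq,\bq)>0$.
\end{proof}

\subsubsection{Main result}

Let $X_t=x_\eps(\theta_\eps t)$. We write $\mathbb P^\eps_x$, $\E^\eps_x$ or $\mathbb P^\eps_\pi$, $\E^\eps_\pi$ when it starts from a point $x$ or a distribution $\pi$. Define
\[
T(t)=\int_0^t\mathbf 1_{\cV_\star}(X_s)\,ds\;,\qquad T^{-1}(t)=\sup\{s\ge0:T(s)\le t\}\;.
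\]
Since $T$ increases immediately after $T^{-1}(t)$, the \emph{trace process} $X_{T^{-1}(t)}$ takes its values in $\overline{\cV}_\star$. Let $\Psi=i$ on $\overline{\cV}_i$, and let $\mathbf Q^\eps_\pi$ be the law under $\mathbb P^\eps_\pi$ of
\[
\by_\eps(t)=\Psi\big(X_{T^{-1}(t)}\big)\;,\qquad t\ge0\;.
\]

\begin{thm}[Rezakhanlou and Seo \cite{RS}]\label{main}
Let $i\in S_\star$, and let $(\pi_\eps)_{\eps>0}$ be any Borel probability measures concentrated on $\cV_i$. As $\eps\to0$, the laws $\mathbf Q^\eps_{\pi_\eps}$ converge weakly to $\mathbf Q_i$ on the Skorokhod space $D([0,\infty),S_\star)$.
\end{thm}

The proof is arranged as follows. Section \ref{sec3} constructs one test function for each well and computes its pairing with functions of bounded energy. Section \ref{sec4} applies this to a resolvent equation. Section \ref{sec5} deduces the law of one transition, and Section \ref{sec6} iterates it.

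\section{Test functions}\label{sec3}

In this section we fix $k\in S$ and construct a smooth approximation of the indicator of $\cW_k$. All the sets involved are independent of $\eps$.

\subsection{Neighborhoods of saddle points}

Around $\sigma\in\cS$, take orthonormal coordinates $z=(z_1,z')\in\R\times\R^{d-1}$ centered at $\sigma$ in which
\[
U=H-\tfrac12\lambda_\sigma z_1^2+\tfrac12z'\cdot A_\sigma z'+R(z)\;,\qquad R(z)=o(|z|^2)\;,
\]
with $A_\sigma$ positive definite. (If $d=1$, the variable $z'$ is absent and $\det A_\sigma=1$.) Put
\begin{gather*}
Q(z)=\tfrac12\lambda_\sigma z_1^2+\tfrac12z'\cdot A_\sigma z'\;,\\
\cC_\sigma=\{|z_1|<\rho,\ |z'|<\rho\}\;,\qquad\cC'_\sigma=\{|z_1|<2\rho,\ |z'|<2\rho\}\;.
\end{gather*}
We fix $\rho>0$ so small that the cylinders $\cC'_\sigma$ are disjoint subsets of $\cO$, and that on each of them $|R|\le Q/2$ and $U$ is convex in $z'$. Then
\begin{equation}\label{pos}
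U+\lambda_\sigma z_1^2=H+Q+R>H\qquad\text{on }\cC'_\sigma\setminus\{\sigma\}\;.
\end{equation}
Moreover $U<H$ on each half-axis $\{(z_1,0):0<\pm z_1<2\rho\}$, which therefore lies in a single well. We call its label $i_\pm(\sigma)$. The two labels may coincide.

\begin{lem}\label{local}
If $z\in\cC'_\sigma\setminus\{\sigma\}$ and $U(z)\le H$, then $z_1\ne0$, and $z$ lies in the closure of exactly one well. Its label is $i_\pm(\sigma)$, where $\pm$ is the sign of $z_1$. In particular, for $i\neq j$, we have $\sigma\in\cS_{i,j}$ if and only if $\{i,j\}=\{i_+(\sigma),i_-(\sigma)\}$.
\end{lem}

\begin{proof}
By \eqref{pos}, $z_1\neq0$. By convexity, $U(z_1,tz')<H$ for $0\le t<1$, so $z\in\overline{\cW}_{i_\pm(\sigma)}$. The same segments join all points of $\Omega$ near $z$ to the same half-axis, which gives uniqueness.
\end{proof}

We orient the axes so that $i_+(\sigma)=k$ whenever $k$ is one of the two labels, and set
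\[
\cS_k=\bigcup_{j\ne k}\cS_{k,j}=\{\sigma\in\cS:i_+(\sigma)=k\ne i_-(\sigma)\}\;.
\]

\subsection{Test function and basic estimate}

We use the following fact \cite[Theorem 5.2]{Na}.
\begin{enumerate}
\item[(T)] If no connected subset of a compact metric space meets both of two given closed sets, then the space is the union of two disjoint compact sets, one containing each of them.
\end{enumerate}

\begin{lem}\label{ell}
There is $\ell\in C^\infty(\R^d)$ such that
\begin{enumerate}
\item $\ell=\sqrt{\lambda_\sigma}\,z_1$ on $\cC_\sigma$ for every $\sigma\in\cS_k$;
\item $\ell>0$ on $\cW_k$, and $\ell<0$ on the other wells;
\item $U+\ell^2>H$ on $\R^d\setminus\cS_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cK=\{U\le H\}\setminus\bigcup_{\sigma\in\cS}\cC_\sigma$. No connected subset of $\cK$ meets both $\overline{\cW}_k$ and $\overline{\cW}_j$, $j\neq k$, since its union with $\cW_k\cup\cW_j$ would violate (A2). Fix $\Lambda>\sqrt{H-h}$. By (T) there is a smooth function $\ell_0$ with $|\ell_0|=\Lambda$ on $\cK$ which is positive on $\cK\cap\overline{\cW}_k$ and negative on $\cK\cap\overline{\cW}_j$ for $j\ne k$. On $\cC'_\sigma$ define
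\[
\ell_\sigma=\begin{cases}
\sqrt{\lambda_\sigma}\,z_1&\text{if }\sigma\in\cS_k\;,\\
\Lambda&\text{if }i_+(\sigma)=i_-(\sigma)=k\;,\\
-\Lambda&\text{otherwise}\;.
\end{cases}
\]
Take $\chi_\sigma\in C_c^\infty(\cC'_\sigma;[0,1])$ equal to $1$ on $\cC_\sigma$, and set
\[
\ell=\Big(1-\sum_{\sigma\in\cS}\chi_\sigma\Big)\ell_0+\sum_{\sigma\in\cS}\chi_\sigma\ell_\sigma\;.
\]
Property (1) is clear. For (2) and (3) it suffices to consider $x\notin\cS_k$ with $U(x)\le H$. Each of the numbers $\ell_0(x)$, $\ell_\sigma(x)$ that has positive weight in this convex combination exceeds $\sqrt{H-U(x)}$ in absolute value, by \eqref{pos} and the choice of $\Lambda$. By Lemma \ref{local}, these numbers are all positive if $x\in\overline{\cW}_k$ and all negative if $x\in\overline{\cW}_j$ with $j\neq k$, while only $\ell_0(x)$ occurs if $x\notin\overline\Omega$. This proves (2) and (3).
\end{proof}

Take $\chi\in C_c^\infty(\cO;[0,1])$ equal to $1$ in a neighborhood of $\{U\le H\}\cup\bigcup_\sigma\overline{\cC}_\sigma$, and let $\Phi$ be the standard normal distribution function. Our test function is
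\[
F^k_\eps=\chi\;\Phi\big(\ell/\sqrt\eps\,\big)\;.
\]
It takes values in $[0,1]$ and converges to $\mathbf 1_{\cW_k}$ locally uniformly in $\Omega$.

\begin{prop}\label{flux}
Let $u_\eps\in C^1(\overline\cO)$ satisfy $|u_\eps|\le C$ and $\sE(u_\eps,u_\eps)\le C$. Suppose that, along some sequence $\eps\to0$, the functions $u_\eps$ converge locally uniformly in each well $\cW_j$ to a constant $\bq(j)$. Then, along this sequence,
\[
\sE(u_\eps,F^k_\eps)\longrightarrow D_\bx(\bq,\be_k)\;.
\]
\end{prop}

\begin{proof}
Write $F=F^k_\eps$. For $\sigma\in\cS_k$, let $v_\sigma$ be the unit vector of the $z_1$-axis, and let
\[
\gamma^\sigma_\eps(z')=\sqrt{\det A_\sigma}\;(2\pi\eps)^{-(d-1)/2}\,e^{-z'\cdot A_\sigma z'/2\eps}\;,
\]
a Gaussian probability density which concentrates at $z'=0$. Define the vector field $J=\omega_\sigma\gamma^\sigma_\eps(z')\,v_\sigma$ on $\cC_\sigma$, $\sigma\in\cS_k$, and $J=0$ elsewhere. We claim that
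\begin{equation}\label{current}
\lim_{\eps\to0}\int_{\cO}\frac{|w_\eps\nabla F-J|^2}{w_\eps}\,dx=0\;.
\end{equation}

On the compact set $\overline\cO\setminus\bigcup_{\sigma\in\cS_k}\cC_\sigma$ we have $U+\ell^2\ge H+c$, and on the support of $\nabla\chi$ we have $U\ge H+c$. So outside these cylinders the integrand is
\[
w_\eps|\nabla F|^2\le C\eps^{-d/2}\big(e^{(H-U-\ell^2)/\eps}+|\nabla\chi|^2e^{(H-U)/\eps}\big)\le C\eps^{-d/2}e^{-c/\eps}\;.
\]
On $\cC_\sigma$, $\sigma\in\cS_k$, we have $\nabla F=\sqrt{\lambda_\sigma/(2\pi\eps)}\,e^{-\lambda_\sigma z_1^2/2\eps}\,v_\sigma$. Since $\omega_\sigma=\sqrt{\lambda_\sigma}/(2\pi\sqrt{\det A_\sigma})$, this gives
\[
J=e^{R/\eps}\,w_\eps\nabla F\;,\qquad w_\eps|\nabla F|^2=\frac{\lambda_\sigma}{2\pi}\,(2\pi\eps)^{-d/2}e^{-(Q+R)/\eps}\;.
\]
The contribution of $\cC_\sigma$ to \eqref{current} is therefore
\[
\frac{\lambda_\sigma}{2\pi}\,(2\pi\eps)^{-d/2}\int_{\cC_\sigma}\big(e^{R/2\eps}-e^{-R/2\eps}\big)^2e^{-Q/\eps}\,dz\;.
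\]
Substitute $z=\sqrt\eps\,y$, which absorbs the factor $\eps^{-d/2}$. The integrand tends to $0$ pointwise because $R(z)=o(|z|^2)$, and it is at most $e^{(|R|-Q)/\eps}\le e^{-Q(y)/2}$. Dominated convergence proves \eqref{current}.

By \eqref{current}, the Cauchy--Schwarz inequality and the energy bound,
\[
\sE(u_\eps,F)=\int_{\cO}J\cdot\nabla u_\eps\,dx+o(1)\;.
\]
Within each cylinder $J$ does not depend on $z_1$, so the last integral equals
\[
\sum_{\sigma\in\cS_k}\omega_\sigma\int_{|z'|<\rho}\big[u_\eps(\rho,z')-u_\eps(-\rho,z')\big]\,\gamma^\sigma_\eps(z')\,dz'\;.
\]
The functions $u_\eps$ are uniformly bounded, and they converge to $\bq(i_\pm(\sigma))$ uniformly near the points $(\pm\rho,0)$. Hence this sum tends to
\[
\sum_{\sigma\in\cS_k}\omega_\sigma\,[\bq(k)-\bq(i_-(\sigma))]=D_\bx(\bq,\be_k)\;.\qedhere
\]
\end{proof}

\section{A resolvent equation}\label{sec4}

For $i\in S_\star$, take $\zeta^i\in C_c^\infty(\cV_i;[0,1])$ equal to $1$ near $\cM_i$, and put $\zeta=\sum_{i\in S_\star}\zeta^i$. This section is devoted to the following result.

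\begin{thm}\label{res}
Let $\alpha>0$ and $\bff:S_\star\to\R$. Put $\bg=\alpha\bff-L_\by\bff$ and $G=\sum_{i\in S_\star}\bg(i)\,\zeta^i$, and let $a$ be either of the two functions $\zeta$ and $1$. Then the problem
\begin{equation}\label{pde}
\theta_\eps\sL u_\eps=a\,(\alpha u_\eps-G)\ \text{ in }\cO\;,\qquad u_\eps=0\ \text{ on }\partial\cO
\end{equation}
has a solution $u_\eps\in C^2(\overline\cO)$, and
\[
\lim_{\eps\to0}\,\sup_{x\in\overline{\cV}_i}|u_\eps(x)-\bff(i)|=0\qquad\text{for all }i\in S_\star\;.
\]
\end{thm}

We quote two facts on linear elliptic equations, both elementary when $d=1$.
\begin{enumerate}
\item[(E1)] Let $b$, $p\ge0$ and $\psi$ be Lipschitz on $\overline\cO$, and let $Pv=\Delta v+b\cdot\nabla v-pv$. Then $Pv=\psi$ has a solution in $C^2(\overline\cO)$ that vanishes on $\partial\cO$. If $v\in C^2(\overline\cO)$ satisfies $Pv\ge0$ in $\cO$ and $v\le0$ on $\partial\cO$, then $v\le0$ in $\cO$ \cite[Theorem 6.14 and Corollary 3.2]{GT}.
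\item[(E2)] If $v$ is of class $C^2$ on the closed unit ball, and $\Delta v+b\cdot\nabla v=\psi$ there with $|b|\le M$, then $|v(0)|\le C(d,M)\,(\|v\|_{L^2}+\|\psi\|_{L^\infty})$, the norms being taken over that ball \cite[Theorem 9.20]{GT}.
\end{enumerate}

\subsection{A priori bounds}

The solution $u_\eps$ exists by (E1). The maximum principle, applied to $\pm u_\eps-\|G\|_\infty/\alpha$, shows that $|u_\eps|\le\|G\|_\infty/\alpha$. Using \eqref{pde}, and then \eqref{green} with $u=v=u_\eps$, we get
\begin{equation}\label{apriori}
|u_\eps|\le C\;,\qquad|\theta_\eps\sL u_\eps|\le C\;,\qquad\sE(u_\eps,u_\eps)\le C\;.
\end{equation}

\subsection{Flatness in the wells}

Below the height $H$ the weight $w_\eps$ is exponentially large, so the energy bound leaves no room for oscillation.

\begin{lem}\label{flat}
The oscillation of $u_\eps$ on any closed ball $\cB\subset\Omega$ tends to $0$.
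\end{lem}

\begin{proof}
Let $\cB'\subset\Omega$ be a slightly larger concentric closed ball, and let $\bar u_\eps$ be the Lebesgue average of $u_\eps$ over $\cB'$. We have $w_\eps\ge e^{2c/\eps}$ on $\cB'$ for some $c>0$. By Poincar\'e's inequality and \eqref{apriori},
\[
\|u_\eps-\bar u_\eps\|_{L^2(\cB')}\le C\,\|\nabla u_\eps\|_{L^2(\cB')}\le Ce^{-c/\eps}\;.
\]
For $x\in\cB$, the function $v(y)=u_\eps(x+\eps y)-\bar u_\eps$, $|y|\le1$, satisfies
\[
\Delta v-\nabla U(x+\eps y)\cdot\nabla v=\eps\,(\sL u_\eps)(x+\eps y)\;.
\]
The drift is bounded uniformly in $x$ and $\eps$. Thus (E2) and \eqref{apriori} give
\[
\sup_{x\in\cB}|u_\eps(x)-\bar u_\eps|\le C\eps^{-d/2}e^{-c/\eps}+C\eps\,\theta_\eps^{-1}\longrightarrow0\;.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{res}}

It remains to identify the values in the wells.

\begin{proof}[Proof of Theorem \ref{res}]
Any two points of a well are joined by a finite chain of overlapping closed balls in that well. By \eqref{apriori} and Lemma \ref{flat}, every sequence $\eps\to0$ therefore has a subsequence along which $u_\eps$ converges locally uniformly in each $\cW_j$ to a constant $\bq(j)$. It suffices to show that $\bq=\bff$ on $S_\star$.

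For $k\in S$, \eqref{green} and \eqref{pde} give
\[
\sE(u_\eps,F^k_\eps)=\int_{\cO}F^k_\eps\,a\,(G-\alpha u_\eps)\,dm_\eps\;.
\]
Apply Proposition \ref{flux} on the left and \eqref{laplace} on the right. Since $a=1$ near every $\cM_i$, we obtain
\[
D_\bx(\bq,\be_k)=\begin{cases}
\nu_k\,[\bg(k)-\alpha\bq(k)]&\text{if }k\in S_\star\;,\\
0&\text{if }k\in S\setminus S_\star\;.
\end{cases}
\]
So $\bq$ is harmonic on $S\setminus S_\star$, and Lemma \ref{trace} yields $(\alpha-L_\by)\bq=\bg=(\alpha-L_\by)\bff$ on $S_\star$. The operator $\alpha-L_\by$ is injective because $L_\by$ is a Markov generator. Hence $\bq=\bff$ on $S_\star$.
\end{proof}

\section{The first transition}\label{sec5}

When $X_0\in\overline{\cV}_i$, let $\tau$ be the hitting time of the compact set $\overline{\cV}_\star\setminus\overline{\cV}_i$ by $X$. We now determine the limiting joint law of the duration and the destination of this transition.

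\begin{prop}\label{jump}
For all $i,j\in S_\star$ and $\alpha>0$,
\[
\lim_{\eps\to0}\,\sup_{x\in\overline{\cV}_i}\Big|\,\E^\eps_x\big[e^{-\alpha T(\tau)}\,;\,\Psi(X_\tau)=j\big]-\frac{r_{i,j}}{\alpha+r_i}\,\Big|=0\;.
\]
The same holds with $\tau$ in place of $T(\tau)$.
\end{prop}

\begin{proof}
Both terms vanish if $j=i$, so let $j\ne i$. Apply Theorem \ref{res} with
\[
\bff(i)=\frac{r_{i,j}}{\alpha+r_i}\;,\qquad\bff(j)=1\;,\qquad\bff=0\ \text{ on }S_\star\setminus\{i,j\}\;.
\]
Then $\bg(i)=(\alpha+r_i)\bff(i)-r_{i,j}=0$, so $G(X_t)=0$ for $t<\tau$. Put $T_a(t)=\int_0^ta(X_s)\,ds$, and let $\kappa$ be the exit time from $\cO$. By It\^o's formula and \eqref{pde}, the process $e^{-\alpha T_a(t)}u_\eps(X_t)$ stopped at $\tau\wedge\kappa$ is a bounded martingale. Since $u_\eps(X_\kappa)=0$, optional stopping gives
\[
u_\eps(x)=\E^\eps_x\big[e^{-\alpha T_a(\tau)}\,u_\eps(X_\tau)\,;\,\tau<\kappa\big]\;.
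\]
By Theorem \ref{res}, we may replace $u_\eps$ by $\bff\circ\Psi$ on both sides, at the cost of a uniformly small error. Hence, uniformly in $x\in\overline{\cV}_i$,
\begin{equation}\label{killed}
\E^\eps_x\big[e^{-\alpha T_a(\tau)}\,;\,\Psi(X_\tau)=j,\ \tau<\kappa\big]\longrightarrow\frac{r_{i,j}}{\alpha+r_i}\;.
\end{equation}
Summing over $j$ gives $\liminf_{\eps\to0}\inf_{x\in\overline{\cV}_i}\mathbb P^\eps_x[\tau<\kappa]\ge r_i/(\alpha+r_i)$. As $\alpha>0$ is arbitrary and $r_i>0$, this lower limit is $1$, and the condition $\tau<\kappa$ can be dropped from \eqref{killed}. Finally, the limit in \eqref{killed} is the same for $a=\zeta$ and $a=1$, and
\[
T_\zeta(\tau)\le T(\tau)\le T_1(\tau)=\tau\;.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec6}

Proposition \ref{jump} is uniform in the starting point, so it can be iterated.

\begin{proof}[Proof of Theorem \ref{main}]
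Set $\tau_0=0$, $I_0=i$ and, for $n\ge1$,
\begin{gather*}
\tau_n=\inf\{t\ge\tau_{n-1}:X_t\in\overline{\cV}_\star\setminus\overline{\cV}_{I_{n-1}}\}\;,\\
I_n=\Psi(X_{\tau_n})\;,\qquad\xi_n=T(\tau_n)-T(\tau_{n-1})\;.
\end{gather*}
By recurrence, the $\tau_n$ are finite and $T(\infty)=\infty$. By continuity of the paths, $\tau_n\to\infty$. Thus $\sum_n\xi_n=\infty$. If $T(\tau_n)\le t<T(\tau_{n+1})$, then $\tau_n\le T^{-1}(t)<\tau_{n+1}$, so the point $X_{T^{-1}(t)}$ of $\overline{\cV}_\star$ belongs to $\overline{\cV}_{I_n}$. In other words,
\begin{equation}\label{path}
\by_\eps(t)=I_n\qquad\text{for }\ \xi_1+\dots+\xi_n\le t<\xi_1+\dots+\xi_{n+1}\;.
\end{equation}

Fix $N\ge1$, numbers $\alpha_1,\dots,\alpha_N>0$ and labels $i_1,\dots,i_N\in S_\star$, and put $i_0=i$. The strong Markov property at $\tau_{N-1},\dots,\tau_1$ and Proposition \ref{jump} give
\[
\lim_{\eps\to0}\E^\eps_{\pi_\eps}\Big[\prod_{n=1}^Ne^{-\alpha_n\xi_n}\,\mathbf 1\{I_n=i_n\}\Big]=\prod_{n=1}^N\frac{r_{i_{n-1},i_n}}{\alpha_n+r_{i_{n-1}}}\;.
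\]
The right-hand side is the same expectation for the holding times and successive states of $\by$ under $\mathbf Q_i$. By the continuity theorem for Laplace transforms, $(\xi_n,I_n)_{n\ge1}$ converges in law, for the product topology, to the corresponding sequence for $\by$.

Formula \eqref{path} defines a measurable map from sequences with $\sum_n\xi_n=\infty$ to $D([0,\infty),S_\star)$. This map is continuous at every sequence whose $\xi_n$ are all positive. Indeed, for each $N$, the first $N$ states of an approximating sequence eventually agree with those of the limit, and the piecewise linear time change that matches the first $N$ jump times tends to the identity; moreover, the $N$th jump time tends to infinity with $N$. The holding times of $\by$ are almost surely positive with infinite sum, so the continuous mapping theorem completes the proof.
\end{proof}

\begin{rem}\label{negl}
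The time spent outside the valleys is negligible:
\[
\lim_{\eps\to0}\E^\eps_{\pi_\eps}[\,t-T(t)\,]=0\qquad\text{for every }t\ge0\;.
\]
Indeed, by the last assertion of Proposition \ref{jump}, the argument above shows that $\tau_N$ and $T(\tau_N)$ both converge in law to the $N$th jump time of $\by$. The non-negative variable $e^{-T(\tau_N)}-e^{-\tau_N}$ thus has vanishing mean, and so $\tau_N-T(\tau_N)\to0$ in probability. It remains to let $\eps\to0$ and then $N\to\infty$ in
\[
\E^\eps_{\pi_\eps}[\,t-T(t)\,]\le\E^\eps_{\pi_\eps}\big[\,t\wedge(\tau_N-T(\tau_N))\,\big]+t\,\mathbb P^\eps_{\pi_\eps}[\tau_N\le t]\;.
\]
\end{rem}

\begin{thebibliography}{99}

\bibitem{BL} J. Beltr\'an, C. Landim: Tunneling and metastability of continuous time Markov chains. J. Stat. Phys. \textbf{140}, 1065--1114 (2010)

\bibitem{BLM} J.-F. Bony, D. Le Peutrec, L. Michel: Eyring--Kramers law for Fokker--Planck type differential operators. arXiv:2201.01660 (2022)

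\bibitem{BEGK} A. Bovier, M. Eckhoff, V. Gayrard, M. Klein: Metastability in reversible diffusion processes I. Sharp asymptotics for capacities and exit times. J. Eur. Math. Soc. \textbf{6}, 399--424 (2004)

\bibitem{ET} L. C. Evans, P. Tabrizian: Asymptotics for scaled Kramers--Smoluchowski equations. SIAM J. Math. Anal. \textbf{48}, 2944--2961 (2016)

\bibitem{FW} M. I. Freidlin, A. D. Wentzell: \textit{Random Perturbations of Dynamical Systems}. 2nd ed., Springer, 1998.

\bibitem{GT} D. Gilbarg, N. S. Trudinger: \textit{Elliptic Partial Differential Equations of Second Order}. 2nd ed., Springer, 1983.

\bibitem{LLS} C. Landim, J. Lee, I. Seo: Metastability and time scales for parabolic equations with drift 2: the general time scale. arXiv:2402.07695 (2024)

\bibitem{LMS} C. Landim, D. Marcondes, I. Seo: A resolvent approach to metastability. arXiv:2102.00998 (2021)

\bibitem{LMaS} C. Landim, M. Mariani, I. Seo: Dirichlet's and Thomson's principles for non-selfadjoint elliptic operators with application to non-reversible metastable diffusion processes. Arch. Ration. Mech. Anal. \textbf{231}, 887--938 (2019)

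\bibitem{LS} J. Lee, I. Seo: Non-reversible metastable diffusions with Gibbs invariant measure II: Markov chain convergence. arXiv:2008.08295 (2020)

\bibitem{Na} S. B. Nadler, Jr.: \textit{Continuum Theory: An Introduction}. Marcel Dekker, 1992.

\bibitem{RS} F. Rezakhanlou, I. Seo: Scaling limit of small random perturbation of dynamical systems. arXiv:1812.02069 (2018)

\bibitem{ST} I. Seo, P. Tabrizian: Asymptotics for scaled Kramers--Smoluchowski equations in several dimensions with general potentials. arXiv:1808.09108 (2018)

\bibitem{Su} M. Sugiura: Metastable behaviors of diffusion processes with small parameter. J. Math. Soc. Japan \textbf{47}, 755--788 (1995)

\bibitem{WZ} Y. Wang, L. Zhu: An Eyring--Kramers formula for singular wells. arXiv:2611.14603 (2026)

\end{thebibliography}

\end{document}
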